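\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\bI{\mathbb I}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cR{\mathcal R}
\def\cZ{\mathcal Z}\def\fT{\mathfrak T}
\def\om{\omega}\def\Om{\Omega}\def\prt{\partial}\def\eset{\emptyset}
\def\nd{\mathrm d}\def\fI{\mathrm i}\def\lra{\longrightarrow}
\def\Symp{\mathrm{Symp}}\def\Re{\mathrm{Re}\,}\def\Im{\mathrm{Im}\,}
\def\wt{\widetilde}
\setlist[enumerate]{label=(\arabic*),leftmargin=*}
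\begin{document}

\title{Smoothing Normal Crossings Symplectic Varieties\\ without Deforming Them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Tehrani, McLean, and Zinger showed that a simple crossings symplectic variety can be deformed into the central fiber of a family of smoothings precisely when the normal bundle of its singular locus is trivial. We determine when the given variety, with its given symplectic form, is such a central fiber. For arbitrary normal crossings varieties, compact or not, there is exactly one further obstruction: the sign of a Pfaffian at the points where three or more branches meet. We also classify up to deformation all smoothings whose projection vanishes to the lowest possible order along each stratum. It follows that the multifold symplectic sum of a compact variety is well-defined up to symplectomorphism, and that the smooth fiber of every K\"ahler semistable degeneration is such a sum.
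\end{abstract}

\tableofcontents

\section{Introduction}

A semistable degeneration trades a smooth variety for a union of simpler pieces meeting with \textsf{normal crossings} (\textsf{NC}). Gromov \cite[p343]{Gr} proposed reversing this process in symplectic topology. For two manifolds meeting along a smooth divisor, the result is the symplectic sum of \cite{Gf,MW}. Tehrani, McLean, and Zinger introduced NC symplectic varieties in \cite{Div,Div2} and their smoothings in \cite{Sum}. The singular locus $X_\prt$ of such a variety $X$ carries a complex line bundle $\cO_{X_\prt}(X)$, whose triviality is the analogue of Friedman's $d$-semistability \cite{F}. By \cite[Theorem~2.7]{Sum}, a \textsf{simple crossings} (\textsf{SC}) symplectic variety is \emph{deformation equivalent} to one with a smoothing if and only if this bundle is trivial. The same statement for all NC varieties is announced in \cite[Theorem~9]{Survey}. Its proof is deferred in \cite{Div2} to a later paper, which we have not been able to locate.

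The preliminary deformation is essential to the method of \cite{Sum}, which needs the branches to meet orthogonally. It leaves open which NC symplectic varieties actually occur as central fibers. Theorem~\ref{main_thm} answers this completely. At a point $x$ lying on at least three branches, the forms on the branches determine a 2-form $\om_x$ on the Zariski tangent space. The variety has a smoothing if and only if $\cO_{X_\prt}(X)$ is trivial and the top power of every $\om_x$ is positive. The second condition is not automatic. When it holds, the projection of the smoothing may be forced to vanish to a higher order than the holomorphic model $z_1\cdots z_k$ does. Both phenomena occur for compact varieties of real dimension~4; see Section~\ref{eg_subs}.

Our second result concerns uniqueness. It is expected in \cite[Remark~2.8]{Sum} that every smoothing is deformation equivalent to one constructed there. Theorem~\ref{class_thm} proves this, for arbitrary NC varieties, for the smoothings whose projection is locally bounded below by a multiple of $|z_1\cdots z_k|$. We call these \textsf{nondegenerate}. They include the smoothings of \cite{Sum} and all smoothings whose projection is pseudoholomorphic. We do not settle the expectation for degenerate smoothings; Remark~\ref{wild_rmk} gives what we can prove about them. For compact $X$, Corollary~\ref{fiber_crl} determines the smooth fiber up to symplectomorphism, rather than up to deformation, together with its monodromy. Perutz \cite[Proposition~2.2]{Pe} identified the fiber with a symplectic sum for K\"ahler degenerations without triple points. The related problem of inverting the cut construction of \cite{Cut} is not treated here.

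We do not use the regularizations of \cite{Div,Div2} or the construction of \cite{Sum}. We first build the total space and a projection as smooth objects. We then deform the symplectic form of the total space until the fibers become symplectic. This deformation is undone by a Lipschitz isotopy which preserves $X$ and is symplectic off $X_\prt$. The isotopy destroys the smoothness of the projection along $X_\prt$, and we restore it by multiplying by a very flat function. Several ingredients are borrowed. Adding normal area forms to improve a positive configuration is an idea of \cite{Div}; we also use the dual operation on Poisson bivectors. Lemma~\ref{cut_lmm} is an instance of Gromov's local flexibility \cite{Gr}; see B\"ar and Hanke \cite{BH}. Lemma~\ref{moser_lmm} combines Moser's argument with an extension of jets in the manner of Whitney \cite{Wh}.

Section~\ref{main_sec} contains the statements and two examples. Section~\ref{smooth_sec} deals with the smooth data and Section~\ref{tame_sec} with deformations of forms. Theorem~\ref{main_thm} is proved in Section~\ref{constr_sec}, and Theorem~\ref{class_thm} in Section~\ref{class_sec}.

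\section{Main theorems}\label{main_sec}

We fix $m\ge2$; varieties have real dimension $2m-2$ and total spaces have real dimension $2m$. Let $[k]=\{1,\ldots,k\}$ and $\bI=[0,1]$. The parameter space $B$ is always a point or $\bI$, and all families are smooth. For $k\in[m]$ and $I\subset[k]$, let
$$D_k=\{z\in\C^m\!:z_1\cdots z_k=0\},\qquad \C^m_I=\{z\in\C^m\!:z_i=0~\forall\,i\in I\},$$
and let $p_I\!:\C^m\lra\C^m_I$ be the coordinate projection.

\subsection{Preliminaries}

A \textsf{form} on an open subset of $D_k$ is a collection of smooth forms on the $k$ hyperplanes that agree on their intersections. Near the origin, such a form $\alpha$ is the restriction (that is, the pullback) of the ambient form
\begin{equation}\label{ext_e}
\sum_{\eset\neq I\subset[k]}(-1)^{|I|+1}p_I^*\big(\alpha|_{\C^m_I}\big).
\end{equation}
This applies to functions in particular, and so defines smooth maps.

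An \textsf{NC variety} is a second countable Hausdorff space $X$ with a smooth atlas modeled on open subsets of the spaces $D_k$. A chart \textsf{centered} at $x$ identifies a neighborhood of $x$ with the part of $D_k$ in a polydisk around $0$. The number $k$ is the \textsf{depth} of $x$. The hyperplanes correspond to the local \textsf{branches} $X_i$, with intersections $X_I$. Let $X^{(k)}$ be the closed set of points of depth at least $k$, and
$$S_k=X^{(k)}-X^{(k+1)},\qquad X_\prt=X^{(2)}.$$
An \textsf{orientation} of $X$ is an atlas whose overlap maps preserve the complex orientations of all $X_I$ with $I\neq\eset$. All our varieties are oriented, and we use only these charts.

\begin{dfn}
Let $\Symp^+(X)$ be the space of closed 2-forms $\om$ on $X$ such that $\om^{m-|I|}$ is a positive volume form on every $X_I$ with $I\neq\eset$. An \textsf{NC symplectic variety} is a pair $(X,\om)$ with $\om\in\Symp^+(X)$.
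\end{dfn}

These are the spaces that are locally SC symplectic varieties, as in \cite{Div,Div2}. To obtain a chart on an SC variety, choose coordinates on the deepest local stratum and extend them, using \eqref{ext_e}, to the larger $X_I$ one dimension at a time, adding a normal coordinate on each $X_{[k]-i}$. The orientation condition of \cite[Definition~2.5]{Sum} says that this can be done with all symplectic orientations equal to the complex ones.

If $x\in X_\prt$, the branches span the Zariski tangent space $T_xX\approx\C^m$, and its complex orientation is independent of the chart. If $x\in X^{(3)}$, any two real coordinate vectors are tangent to a common branch. There is then a unique
$$\om_x\in\Lambda^2T_x^*X$$
which restricts to $\om$ on each branch.

A \textsf{thickening} of $X$ is an oriented $2m$-manifold $\cZ$ containing $X$ as a closed subset so that every point of $X$ lies in an oriented chart of $\cZ$ which carries $X$ to some $D_k$ and restricts to a chart of $X$. To \textsf{shrink} $\cZ$ is to replace it by a neighborhood of $X$. For a nondegenerate 2-form $\Om$, we denote by $P$ the dual bivector, normalized so that $\sum\nd x_i\wedge\nd y_i$ is dual to $\sum\prt_{x_i}\wedge\prt_{y_i}$. For a bivector $P$ and a $\C$-valued covector $\xi$, let
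$$P(\xi)=\langle P,\Re\xi\wedge\Im\xi\rangle.$$
If $P$ is dual to $\Om$, then $P(\xi)\neq0$ if and only if $\xi$ is onto $\C$ and has symplectic kernel.

\begin{dfn}\label{smoothing_dfn}
A \textsf{smoothing} of $(X,\om)$ is a triple $(\cZ,\Om,\pi)$, where $\cZ$ is a thickening of $X$, $\Om$ is a symplectic form on $\cZ$ with $\Om^m>0$ and $\Om|_X=\om$, and $\pi\!:\cZ\lra\C$ is a smooth map such that
$$\pi^{-1}(0)=X\qquad\hbox{and}\qquad P(\nd\pi)>0~~\hbox{on}~~\cZ-X_\prt.$$
It is \textsf{nondegenerate} if $|\pi|\ge c\,|z_1\cdots z_k|$ near each point of $X$, for some $c>0$ depending on the point and the chart.
\end{dfn}

This is the notion of nearly regular symplectic fibration of \cite[Definition~2.6]{Sum} and \cite{Survey}, up to two normalizations. First, the condition there is $P(\nd\pi)\neq0$. Since $X_\prt$ has codimension~4, the sign is constant on each component of $\cZ$, and it is reversed by conjugating $\pi$. Second, $\pi$ is there required to be onto a disk, which is achieved by shrinking $\cZ$.

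Two smoothings are \textsf{deformation equivalent} if, after being shrunk and identified by a diffeomorphism restricting to the identity on $X$, they are the ends of a path of smoothings $(\cZ,\Om_b,\pi_b)$. The form $\Om_b|_X$ is allowed to vary. A path of forms is \textsf{exact} if it is given by $\Om_0+\nd\mu_b$ for a family of 1-forms $\mu_b$.

A \textsf{phase} on an open subset $U$ of a thickening is a continuous map $\vartheta\!:U-X\lra\C^*$ with winding number~1 along the small positive loops around $S_1$. Equivalently, $\vartheta/(z_1\cdots z_k)$ has a continuous logarithm in each centered chart. Two phases are homotopic if and only if their ratio has a continuous logarithm. The next lemma is proved in Section~\ref{thick_subs}.

\begin{lmm}\label{thick_lmm}
\begin{enumerate}
\item Some neighborhood of $X_\prt$ in $X$ has a thickening. For any two such thickenings, the identity of $X$ extends to an orientation-preserving diffeomorphism between neighborhoods of $X_\prt$. Its germ is unique up to isotopy fixing $X$.
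\item A thickening $W$ carries a complex line bundle $\cO_W(X)$, unique up to isomorphism, with a nowhere zero continuous section $s$ over $W-X$ which is a phase in each local trivialization. For every open $U\subset W$, the map $\Phi\mapsto\Phi\circ s$ is a bijection from the homotopy classes of trivializations over $U$ to the homotopy classes of phases on $U$.
\end{enumerate}
\end{lmm}

We define $\cO_{X_\prt}(X)=\cO_W(X)|_{X_\prt}$. In the SC case, $\cO_W(X)=\bigotimes_i\cO_W(X_i)$ and $\cO_W(X_i)|_{X_j}=\cO_{X_j}(X_{ij})$, so this is the normal bundle of the singular locus defined in \cite[Section~2.1]{Sum}. Let $\fT(X)$ be the set of homotopy classes of its trivializations. It is empty or a torsor over $H^1(X_\prt;\Z)$. By Lemma~\ref{thick_lmm}, it is also the set of germs along $X_\prt$ of homotopy classes of phases. The projection of a smoothing is a phase and so has a \textsf{class} $[\pi]\in\fT(X)$; compare \cite[Proposition~5.1]{Sum}.

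\subsection{Statement}

\begin{thm}\label{main_thm}
An NC symplectic variety $(X,\om)$ has a smoothing if and only if $\cO_{X_\prt}(X)$ is trivializable and
\begin{equation}\label{pos_e}
\om_x^m>0\qquad\forall~x\in X^{(3)}.
\end{equation}
In this case, every $\hbar\in\fT(X)$ is the class of a smoothing of $(X,\om)$ which is deformation equivalent, through an exact path, to a nondegenerate smoothing.
\end{thm}

\begin{thm}\label{class_thm}
Let $X$ be an NC variety.
\begin{enumerate}
\item For all $\om\in\Symp^+(X)$ and $\hbar\in\fT(X)$, there is a nondegenerate smoothing $(\cZ,\Om,\pi)$ of class $\hbar$ such that $\Om|_X$ is joined to $\om$ by an exact path in $\Symp^+(X)$.
\item Two nondegenerate smoothings are deformation equivalent if and only if they have the same class and their forms on $X$ are joined by a path in $\Symp^+(X)$. The deformation can then be chosen to consist of nondegenerate smoothings, and to be exact if this path is exact.
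\end{enumerate}
The deformation equivalence classes of nondegenerate smoothings are thus in bijection with $\pi_0(\Symp^+(X))\times\fT(X)$.
\end{thm}

Neither theorem requires compactness. Theorem~\ref{class_thm}(1) contains the existence statement of \cite[Theorem~2.7]{Sum} and its NC extension. By Theorem~\ref{class_thm}(2), the smoothing provided by Theorem~\ref{main_thm} is determined by $\hbar$ up to deformation equivalence.

Suppose $X$ is compact and $K$ is a compact neighborhood of $X$ in a smoothing. For small $\lambda\neq0$, the \textsf{smooth fiber} $K\cap\pi^{-1}(\lambda)$ is a closed symplectic manifold. Its \textsf{monodromy} is the symplectic parallel transport around the circle of radius $|\lambda|$.

\begin{crl}\label{fiber_crl}
Let $(X,\om)$ be a compact NC symplectic variety and $\hbar\in\fT(X)$. Consider the smoothings of class $\hbar$ provided by Theorem~\ref{main_thm}, and all nondegenerate smoothings of class $\hbar$ whose form on $X$ is joined to $\om$ by an exact path in $\Symp^+(X)$. The smooth fibers of any two of them are related by a symplectomorphism which intertwines the monodromies up to Hamiltonian isotopy.
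\end{crl}

In the SC case, the smoothings of \cite{Sum} are among these. Their projections are locally products of coordinates, and their forms and classes are as required by \cite[Propositions~3.9,~5.5]{Sum}. So the multifold symplectic sum of \cite{Sum} depends on $(X,\om,\hbar)$ alone, up to symplectomorphism. A semistable degeneration with K\"ahler total space is also a nondegenerate smoothing. Its smooth fiber is therefore symplectomorphic to the sum determined by its central fiber and by $[\pi]$.

\subsection{Examples}\label{eg_subs}

Both examples have $X=D_3\subset\C^3$, for which $\cO_{X_\prt}(X)$ is trivial.

\begin{eg}\label{neg_eg}
Let $\frac12\le a<1$, and let $H$ be the $3\times3$ matrix with $1$ on the diagonal and $-a$ elsewhere. The form $\frac{\fI}2\sum H_{jl}\,\nd z_j\wedge\nd\bar z_l$ is K\"ahler on each coordinate plane, because $1-a^2>0$. It thus restricts to an element $\om$ of $\Symp^+(X)$. Since $\det H=(1+a)^2(1-2a)\le0$, condition \eqref{pos_e} fails and $(X,\om)$ has no smoothing.
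\end{eg}

\begin{eg}\label{flat_eg}
With indices in $\Z/3$, let
$$P=\sum_i\big(\prt_{x_i}\wedge\prt_{y_i}+3\,\prt_{x_i}\wedge\prt_{y_{i+1}}\big).$$
The principal minors of its coefficient matrix are $1$ and $28$. By \eqref{dual_e} below, the dual form restricts to some $\om\in\Symp^+(X)$ satisfying \eqref{pos_e}. So $(X,\om)$ has a smoothing. We show that it has no nondegenerate one.

Otherwise, the cubic Taylor term of $\pi$ at $0$ would be an $\R$-trilinear map $A(z_1,z_2,z_3)$ which is an orientation-preserving isomorphism in each variable when the other two are nonzero; see Section~\ref{fn_subs}. Rescaling toward the origin gives $P(\nd A)\ge0$ on $\C^3$. Let $q_i>0$ be the determinant of $A$ in the $i$-th variable when the other two equal $1$. At a point $(x_1,x_2,x_3)\in(\R^*)^3$,
$$P(\nd A)=(x_1x_2x_3)^2\sum_i\big(q_ic_i^2+3q_{i+1}c_ic_{i+1}\big),\qquad c_i=1/x_i.$$
This quadratic form in $c$ is thus semidefinite. Setting $c_{i+2}=0$ gives $9q_{i+1}\le4q_i$ for every $i$, which is impossible.
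\end{eg}

Both obstructions depend only on $\om_x$ at the triple point. For $m=3$, the set of possible $\om_x$ at a triple point is star-shaped about the standard form, by \eqref{inflate_e}. By Lemma~\ref{cut_lmm}, any of them can be reached by an exact deformation supported near $x$. Both examples can therefore be implanted into the compact variety of \cite[Example~2.9]{Sum}, which has a single triple point and trivial $\cO_{X_\prt}(X)$.

\section{Smooth data}\label{smooth_sec}

No nondegeneracy of 2-forms is involved in this section. Section~\ref{thick_subs} proves Lemma~\ref{thick_lmm} and extends closed forms from $X$ to a thickening. Section~\ref{fn_subs} constructs and classifies thickenings equipped with a projection.

\subsection{Thickenings}\label{thick_subs}

We use two standard facts. A locally smoothly extendable map from a closed subset of a manifold to another manifold extends smoothly to a neighborhood. A map which is a local diffeomorphism along a closed subset, and a homeomorphism from it onto a closed subset, is a diffeomorphism near it.

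\begin{proof}[Proof of Lemma~\ref{thick_lmm}]
(1) The usual partition of unity argument embeds $X$ as a closed subset of some $\R^N$, injectively on Zariski tangent spaces. Extending the embedding in charts gives $2m$-dimensional submanifolds $W_a\subset\R^N$ and open sets $U_a\subset\R^N$ covering $X_\prt$ such that $X\cap U_a\subset W_a$. We can assume that the nearest point projection $q_a\!:U_a\lra W_a$ is smooth. Along $X_\prt\cap U_a$, we have $T_xW_a=T_xX$. The spaces $(T_xX)^\perp$ thus extend to a smooth subbundle $\nu$ of the trivial bundle over a neighborhood of $X_\prt$ in $\R^N$. For a partition of unity $\phi_a$, the section
$$y\lra\mathrm{pr}_{\nu_y}\sum_a\phi_a(y)\big(y-q_a(y)\big)$$
of $\nu$ vanishes on $X$ and has derivative $\mathrm{pr}_{\nu_x}$ at each $x\in X_\prt$. Near $X_\prt$, its zero set $W$ is therefore a $2m$-manifold with $T_xW=T_xX$. The maps $q_a\!:W\lra W_a$ are local diffeomorphisms along $X_\prt$ and fix $X$, so they provide the required charts. The orientations of the spaces $T_xX$ orient $W$ near $X_\prt$.

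Any extension of the identity of $X$ to a map between two thickenings has identity differential along $X_\prt$, and so is a diffeomorphism near $X_\prt$. Two extensions are joined through extensions by linear interpolation in $\R^N$ followed by a tubular retraction.

(2) Let $\cF$ be the sheaf on $W$ whose sections over $U$ are the continuous functions $U-X\lra\C$. Both $\cF$ and its subsheaf $C^0$ of continuous functions on $W$ are fine. Thus
$$H^1(W;C^0/2\pi\fI\Z)\lra H^1(W;\cF/2\pi\fI\Z)$$
is an isomorphism, both groups being $H^2(W;\Z)$. The ratios of local phases form a cocycle in $\cF/2\pi\fI\Z$. So local phases $s_a$ can be chosen with $s_a/s_b$ extending to continuous $\C^*$-valued functions. These define $\cO_W(X)$ and $s$.

Suppose $u$ is a nowhere zero section over $U-X$ of a line bundle on $U$, with winding number $0$ around $S_1$. In local trivializations $u=e^{\ell_a}$, and the differences $\ell_a-\ell_b$ extend continuously over $X$. With $\ell=\sum\phi_a\ell_a$, the section $e^{-\ell}u$ extends to a nowhere zero section over $U$. Applied to the ratio of two choices of $s$, this gives uniqueness. Applied to $\vartheta/s$ for a phase $\vartheta$, it gives surjectivity. Injectivity holds because a logarithm on $U-X$ of a continuous map $U\lra\C^*$ extends over $X$.
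\end{proof}

\begin{lmm}\label{closed_lmm}
Let $\cZ$ be a thickening of $X$. Every family $(\om_b)_{b\in B}$ of closed 2-forms on $X$ extends to a family of closed forms near $X$. A closed form near $X$ which restricts to zero on $X$ has, near $X$, a primitive which restricts to zero on $X$.
\end{lmm}

\begin{proof}
Consider the complex of sheaves on $X$ of germs of forms on $\cZ$ that restrict to zero on $X$. It is exact, since the radial homotopy of a centered chart preserves each branch. It is a bounded complex of fine sheaves, so its complex of global sections is exact. This gives the second claim, and the same argument on $B\times X$ gives it for families. For the first claim, choose any extensions $\wt\om_b$ and subtract such primitives of $\nd\wt\om_b$.
\end{proof}

\subsection{Nondegenerate functions}\label{fn_subs}

Let $\pi\!:\cZ\lra\C$ be a smooth function vanishing on $X$. In a chart centered at a point $x$ of depth $k$, the Fundamental Theorem of Calculus applied in each of $z_1,\ldots,z_k$ gives
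\begin{equation}\label{had_e}
\pi(z)=A_z(z_1,\ldots,z_k),
\end{equation}
where $A_z\!:\C^k\lra\C$ is $\R$-multilinear and smooth in $z$. The map $A_0$ is the degree $k$ Taylor term of $\pi$. It is intrinsically a multilinear map on $\cN_1\times\ldots\times\cN_k$, where $\cN_i=T_x\cZ/T_xX_i$, and we call it the \textsf{leading term} of $\pi$ at $x$.

A multilinear map is \textsf{admissible} if it is an orientation-preserving isomorphism in each variable whenever the other variables are nonzero. We call $\pi$ \textsf{nondegenerate at} $x$ if its leading term is admissible. By \eqref{had_e}, this holds if and only if near $x$ the function $\pi$ is a phase and $|\pi|\ge c|z_1\cdots z_k|$. This is an open condition on $x$, also in families. We call $\pi$ \textsf{nondegenerate} if it holds at every $x\in X$; we then shrink $\cZ$ so that $\pi^{-1}(0)=X$. For smoothings, this agrees with Definition~\ref{smoothing_dfn}.

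\begin{rmk}
A smoothing is nondegenerate if $\pi$ is $J$-holomorphic for some almost complex structure $J$ on $\cZ$. Indeed, the branches are then $J$-complex, and $J$ induces their coorientations. A vector $v\in T_x\cZ$ tangent to no branch is tangent to a $J$-holomorphic disk \cite{NW}. On this disk, $\pi$ is holomorphic with winding number $k$ around $x$. It thus vanishes to order exactly $k$, and so $A_0(v_1,\ldots,v_k)\neq0$.
\end{rmk}

\begin{prp}\label{fn_prp}
\begin{enumerate}
\item Every $\hbar\in\fT(X)$ is the class of a nondegenerate function on a thickening of $X$.
\item Let $\pi$ and $\pi'$ be nondegenerate functions of the same class on thickenings $\cZ$ and $\cZ'$ of $X$. After shrinking, there is an orientation-preserving diffeomorphism $\varphi\!:\cZ\lra\cZ'$, equal to the identity on $X$, such that $\pi$ and $\pi'\circ\varphi$ are joined by a path of nondegenerate functions.
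\end{enumerate}
\end{prp}

The space $\cA_k$ of admissible maps $\C^k\lra\C$ is homotopy equivalent to $S^1$. To see this, write $A=az_1+a'\bar z_1$, with $a,a'$ depending on the other variables. If these are nonzero, then $|a'|<|a|$. So $az_1+ta'\bar z_1$ has no zeros in $(\C^*)^k$ for $t\in\bI$, and is admissible by continuity. Repeating this in each variable deformation retracts $\cA_k$ onto $\{cz_1\cdots z_k\!:c\in\C^*\}$.

Fix a phase $\vartheta$ on $\cZ$. Let $\cE_k\lra S_k$ be the bundle of pairs $(A,\ell)$, where $A$ is an admissible map at $x\in S_k$ and $\ell$ is a germ at $x$ of a logarithm of $f/\vartheta$, for a function $f$ vanishing on $X$ with leading term $A$. The ratio of two choices of $f$ tends to $1$ at $x$, which identifies their logarithms. The fiber of $\cE_k$ is the universal cover of $\cA_k$, and so is contractible.

\begin{lmm}\label{fn_lmm}
Every phase $\vartheta$ on a thickening is homotopic, near $X$, to a nondegenerate function. Any two such functions are joined, near $X$, by a path of nondegenerate functions.
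\end{lmm}

\begin{proof}
For the first claim, let $B$ be a point and start with $\pi_b=0$. For the second, let $B=\bI$ and start with the linear interpolation $\pi_b$. Put
$$C_k=(B\times X^{(k)})\cup(\prt B\times X).$$
Assume inductively that $\pi_b$ is nondegenerate at the points of $C_{k+1}$, and that a logarithm of $\pi_b/\vartheta$ has been chosen near $C_{k+1}$. This holds for $k=m$.

These data define a section of $\cE_k$ over the part of $B\times S_k$ near $C_{k+1}$. After shrinking this part, extend it to a smooth section $(A',\ell')$ over $B\times S_k$. The difference between $A'$ and the leading term of $\pi_b$ vanishes near $C_{k+1}$. Using \eqref{had_e} and a partition of unity, realize it as the leading term along $S_k$ of a family $g_b$ of functions vanishing on $X$, with $g=0$ near $B\times X^{(k+1)}$ and for $b\in\prt B$. The family $\pi_b+g_b$ is nondegenerate along $C_k$. The old logarithm and $\ell'$ give a continuous choice of germs of logarithms along the closed set $C_k$, and thus a logarithm near it. The case $k=1$ proves the lemma.
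\end{proof}

\begin{proof}[Proof of Proposition~\ref{fn_prp}]
(1) By Lemmas~\ref{thick_lmm} and~\ref{fn_lmm}, there is a nondegenerate function $\pi$ of class $\hbar$ on a thickening $W$ of a neighborhood $X'$ of $X_\prt$. If $q$ is a tubular retraction onto $X'\cap S_1$, then $(q,\pi)$ embeds a neighborhood $T$ of $X'\cap S_1$ as an open subset of $S_1\times\C$. Choose a continuous $\rho\!:X\lra[0,4]$ equal to $0$ near $X_\prt$ and to $4$ outside $X'$. We can extend $\rho$ to $W$ and shrink $W$ so that $W\cap\rho^{-1}([1,3])$ lies in $T$ and $\rho=\rho\circ q$ on it. Glue
$$W\cap\{\rho<2\}\qquad\hbox{to}\qquad (q,\pi)\big(W\cap\{1<\rho<3\}\big)\cup\big((X\cap\{\rho>2\})\times\C\big)$$
along $\{1<\rho<2\}$. The result is Hausdorff, because $\rho$ separates any two points not contained in a common piece. It is a thickening of $X$, and $\pi$ extends to it as the projection to $\C$.

(2) Extend the identity of $X$ to a smooth map $\varphi$ from a neighborhood of $X$ in $\cZ$ to $\cZ'$. Near $X_\prt$, it is a diffeomorphism and $(\pi'\circ\varphi)/\pi$ has a logarithm. With $\vartheta=\pi$, this gives a section of $\cE_1$ near $X_\prt$. Extend it to a section $(A',\ell')$ over $S_1$. Choose a function $g$, vanishing on $X$ and near $X_\prt$, so that $\pi'\circ\varphi+g$ has leading term $A'$ along $S_1$. Let $e\!:\C\lra T\cZ'$ be a right inverse of $\nd\pi'$ near $S_1$, and replace $\varphi$ by
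$$y\lra\exp_{\varphi(y)}\!\big(e(g(y))\big).$$
This changes nothing on $X$ or near $X_\prt$, and the new $\pi'\circ\varphi$ has leading term $A'$ along $S_1$. So $\varphi$ is an orientation-preserving diffeomorphism near $X$, and $(\pi'\circ\varphi)/\pi$ has a logarithm near $X$. Now apply Lemma~\ref{fn_lmm}.
\end{proof}

\section{Deformations of forms}\label{tame_sec}

We now deform a closed 2-form on a thickening until a given nondegenerate function has symplectic fibers. The result is Proposition~\ref{tame_prp}. It is proved pointwise in Section~\ref{point_subs} and then stratum by stratum in Section~\ref{strata_subs}.

\subsection{Setup and statement}

Fix a thickening $\cZ$ with a Riemannian metric and a family $(\pi_b)_{b\in B}$ of nondegenerate functions on it. For $x\in X$, let $\cK_{b,x}$ be the set of limits of the unit covectors $\nd_y\pi_{b'}/|\nd_y\pi_{b'}|$ as $(b',y)\to(b,x)$ with $y\notin X$. These sets form a closed subset $\cK$ of the unit sphere bundle of $T^*\cZ\otimes\C$ over $B\times X$.

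\begin{lmm}\label{limit_lmm}
The differential $\nd\pi_b$ does not vanish near $X$ outside $X_\prt$. If $x$ has depth $k$, every $\xi\in\cK_{b,x}$ is a sum $\xi_1+\ldots+\xi_k$ of real linear maps $\xi_i\!:\cN_i\lra\C$ with $\det\xi_i\ge c|\xi_i|^2$. The constant $c>0$ is locally uniform on $B\times X$.
\end{lmm}

\begin{proof}
In a small centered chart with $k'$ branches, the maps $A_z$ in \eqref{had_e} lie in a compact subset of $\cA_{k'}$. Thus
$$\frac{\nd\pi}{\pi}=\sum_{i=1}^{k'}\eta_i+O(1),\qquad \eta_i=\frac{A_z(z_1,\ldots,\nd z_i,\ldots,z_{k'})}{\pi},$$
where $|\eta_i|$ is comparable to $1/|z_i|$ and $\det\eta_i\ge c|\eta_i|^2$. As $z$ approaches a point $x\in X$ of the chart, the terms $\eta_i$ for the branches through $x$ become infinite, and the other terms stay bounded. Both claims follow.
\end{proof}

We define subsets $\cR^0\supset\cR^1\supset\cR^2$ of $B\times\Lambda^2T^*\cZ|_X$. A 2-form $\Om$ on $T_x\cZ$ lies, for the parameter $b$, in
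\begin{itemize}[leftmargin=*]
\item $\cR^0$ if $\Om^{m-|I|}>0$ on $T_xX_I$ for every nonempty set $I$ of branches through $x$;
\item $\cR^1$ if in addition $\Om^m>0$;
\item $\cR^2$ if in addition $P(\xi)>0$ for all $\xi\in\cK_{b,x}$.
\end{itemize}
All three sets are open, since nearby points lie on fewer branches and $\cK$ is closed. A closed 2-form $\Om_b$ on $\cZ$ is \textsf{of type} $j$ if it lies in $\cR^j$ at every point of $X$. Type~$0$ means that $\Om_b|_X\in\Symp^+(X)$. If every $\Om_b$ is of type~$2$, then $P_b(\nd\pi_b)>0$ near $X$ outside $X_\prt$, by the definition of $\cK$. After shrinking, $(\cZ,\Om_b,\pi_b)$ is then a family of nondegenerate smoothings.

We call a path $\Om+\nd\mu_t$ with $\mu_0=0$ \textsf{elementary} if there are a locally finite family of disjoint open sets and a compact subset of each, such that every $\mu_t$ is supported in the union of these compact sets.

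\begin{prp}\label{tame_prp}
Let $j\in\{0,1\}$. Suppose $(\Om_b)_{b\in B}$ is a family of forms of type $j$ which are of type $j+1$ for $b\in\prt B$. Then there is a family $\Om_b+\nd\mu_{b,t}$, $t\in\bI$, of forms of type $j$, with $\mu_{b,t}=0$ if $t=0$ or $b\in\prt B$, which are of type $j+1$ for $t=1$. For each $b$, this path is a concatenation of finitely many elementary paths. If $j=1$ and the forms $\Om_b$ are symplectic on $\cZ$, all these forms can be taken to be symplectic on $\cZ$.
\end{prp}

\subsection{Pointwise deformations}\label{point_subs}

For $x\in S_k$, let $\sigma_i$ be the pullback to $T_x\cZ$ of the positive unit area form of $\cN_i$, and let $\sigma_I=\bigwedge_{i\in I}\sigma_i$. The form $\Om^{m-|I|}$ is positive on $T_xX_I$ if and only if $\Om^{m-|I|}\wedge\sigma_I>0$. If $\Om$ is nondegenerate, then
\begin{equation}\label{dual_e}
\frac{\Om^{m-|I|}}{(m-|I|)!}\wedge\sigma_I=\Big\langle\frac{P^{|I|}}{|I|!},\sigma_I\Big\rangle\frac{\Om^m}{m!}.
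\end{equation}
If $\Om\in\cR^0$, the $\Om$-orthogonal complement $E$ of $T_xS_k$ maps isomorphically onto $\bigoplus\cN_i$. This gives a splitting
\begin{equation}\label{split_e}
T_x\cZ=T_xS_k\oplus E_1\oplus\ldots\oplus E_k,\qquad E_i\approx\cN_i.
\end{equation}
Let $Q_i\in\Lambda^2E_i$ satisfy $\langle Q_i,\sigma_i\rangle=1$, and put $\sigma=\sum\sigma_i$ and $Q=\sum Q_i$. These two sums do not depend on the ordering of the branches. By Lemma~\ref{limit_lmm},
\begin{equation}\label{Qpos_e}
Q(\xi)=\sum_i\det\xi_i\ge c'>0\qquad\forall~\xi\in\cK_{b,x},
\end{equation}
with $c'$ locally uniform on $B\times X$.

\begin{lmm}\label{point_lmm}
For $j\in\{0,1\}$ and $k\in[m]$, there is a smooth family $(F_t)_{t\ge0}$ of fiber-preserving self-maps of $\cR^j|_{S_k}$ with $F_0=\mathrm{id}$ and the following properties. Each $F_t$ preserves $\cR^{j+1}$ and leaves the restriction of a form to $TS_k$ unchanged. Each compact set is mapped into $\cR^{j+1}$ for all large $t$.
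\end{lmm}

\begin{proof}
For $j=0$, let $F_t(\Om)=\Om+t\sigma$. Since $\sigma_i^2=0$,
\begin{equation}\label{inflate_e}
\frac{(\Om+t\sigma)^{m-|I|}}{(m-|I|)!}\wedge\sigma_I=\sum_{I\subset J\subset[k]}t^{|J|-|I|}\,\frac{\Om^{m-|J|}}{(m-|J|)!}\wedge\sigma_J.
\end{equation}
The terms with $J\neq\eset$ are positive for $t>0$. This gives all the claims.

For $j=1$, let $P_t=P+tQ$. Since $E_i$ lies in the kernel of $\sigma_l$ for $l\neq i$,
$$\Big\langle\frac{P_t^{|I|}}{|I|!},\sigma_I\Big\rangle=\sum_{J\subset I}t^{|I|-|J|}\Big\langle\frac{P^{|J|}}{|J|!},\sigma_J\Big\rangle>0$$
by \eqref{dual_e}. The bivector $P$ is the sum of a part in $\Lambda^2T_xS_k$ and a part in $\Lambda^2E$, and only the second part changes. By the case $I=[k]$, it stays nondegenerate. Let $F_t(\Om)$ be the form dual to $P_t$. It agrees with $\Om$ on $T_xS_k$, and its top power is positive by continuity. It lies in $\cR^1$ by \eqref{dual_e}. The remaining claims follow from $P_t(\xi)=P(\xi)+tQ(\xi)$ and \eqref{Qpos_e}.
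\end{proof}

\subsection{Deformations along the strata}\label{strata_subs}

\begin{lmm}\label{cut_lmm}
Let $(\beta_{b,t})_{b\in B,t\in\bI}$ be a family of sections of $\Lambda^2T^*\cZ|_{S_k}$ which restrict to zero on $TS_k$ and are supported in a compact set $C\subset S_k$, with $\beta_{b,0}=0$. For every $\epsilon>0$, there is a family of 1-forms $\mu_{b,t}$, supported in a compact subset of the $\epsilon$-neighborhood of $C$, such that
\begin{enumerate}
\item $\mu_{b,0}=0$, and $\mu_{b,\cdot}=0$ whenever $\beta_{b,\cdot}=0$;
\item $\nd\mu_{b,t}=\beta_{b,t}$ at the points of $S_k$;
\item at each point, $\nd\mu_{b,t}$ is zero or lies within $\epsilon$, in the total space of $\Lambda^2T^*\cZ$, of $\beta_{b,s}(x)$ for some $s\in\bI$ and $x\in C$.
\end{enumerate}
\end{lmm}

\begin{proof}
We omit $b$. In local coordinates with $S_k=\{y_1=\ldots=y_{2k}=0\}$, write $\beta_t=\sum\nd y_l\wedge\alpha_{l,t}$, linearly in $\beta_t$, and take the 1-form $\sum y_l\alpha_{l,t}$. A partition of unity then gives compactly supported 1-forms $\nu_t$, linear in $\beta_t$, which vanish at the points of $S_k$ and satisfy $\nd\nu_t=\beta_t$ there. Their supports meet $X^{(k)}$ only in $C$.

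Let $r$ be the distance to $S_k$. Since $\int_0^1\nd r/r=\infty$, for every $\eta>0$ there is a function $\chi(r)$ with values in $\bI$ which equals $1$ near $0$, vanishes for $r\ge\eta$, and satisfies $|r\chi'|\le\eta$. Define $\mu_t$ at a point to be the value of $\nu_s$ there, with $s=t\chi(r)$. Then
$$\nd\mu_t=\big(\nd\nu_s+t\chi'(r)\,\nd r\wedge\prt_s\nu_s\big)\big|_{s=t\chi(r)}.$$
Since $\prt_s\nu_s=O(r)$, the second term is $O(\eta)$. The claims hold for small $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tame_prp}]
Assume inductively that $\Om_b$ lies in $\cR^{j+1}$ along $X^{(k+1)}$ for all $b$. The set $C\subset B\times S_k$ where it does not lie in $\cR^{j+1}$ is then closed in $B\times\cZ$ and disjoint from $\prt B\times\cZ$. Choose a proper function $\rho\!:\cZ\lra[0,\infty)$. For each integer $l\ge0$, let $C_l$ be the compact part of $C$ on which $l\le\rho\le l+1$, and let
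$$O_l=\{l-\tfrac13<\rho<l+\tfrac43\}.$$
Choose a function $\tau\ge0$ on $B\times S_k$, compactly supported in $(B-\prt B)\times(S_k\cap O_l)$, which is so large on $C_l$ that $F_\tau(\Om_b)\in\cR^{j+1}$ there. Apply Lemma~\ref{cut_lmm} to
$$\beta_{b,t}=F_{t\tau}(\Om_b)-\Om_b.$$
Over the support of $\tau$, the forms $\Om_b+\beta_{b,s}$ fill a compact subset of the open set $\cR^j$. For small $\epsilon$, the forms $\Om_b+\nd\mu_{b,t}$ are thus of type $j$. For the same reason they stay nondegenerate on $\cZ$ in the setting of the last claim. The support of $\mu$ lies in $O_l-X^{(k+1)}$. Along $S_k$, the final form is $F_\tau(\Om_b)$. It lies in $\cR^{j+1}$ on $C_l$ and wherever $\Om_b$ did.

We do this for all even $l$ at once and then, starting from the new forms, for all odd $l$. These two elementary paths complete the inductive step. The case $k=1$ gives the proposition.
\end{proof}

\section{Main construction}\label{constr_sec}

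Theorem~\ref{main_thm} rests on the next two propositions. The first shows that \eqref{pos_e} is the only obstruction to extending $\om$ symplectically. The second produces a projection without changing the symplectic form of the total space.

\begin{prp}\label{amb_prp}
If $\cZ$ is a thickening of $X$ and $\om\in\Symp^+(X)$ satisfies \eqref{pos_e}, then $\om$ is the restriction of a form of type~$1$ defined near $X$.
\end{prp}

\begin{prp}\label{fib_prp}
Let $\Om$ be a form of type~$1$ and $\pi$ be a nondegenerate function on a thickening $\cZ$. After shrinking $\cZ$, there is a function $\pi'$ such that $(\cZ,\Om,\pi')$ is a smoothing. It is deformation equivalent, through an exact path, to a nondegenerate smoothing with projection $\pi$.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
If $(\cZ,\Om,\pi)$ is a smoothing, then $[\pi]\in\fT(X)$, and $\om_x$ is the value of $\Om$ at each $x\in X^{(3)}$. So both conditions are necessary. Conversely, Proposition~\ref{fn_prp}(1) gives a thickening with a nondegenerate function of class $\hbar$. We apply Propositions~\ref{amb_prp} and~\ref{fib_prp} to it. The class is constant along a path of smoothings, so $[\pi']=\hbar$.
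\end{proof}

\subsection{Extension of the symplectic form}

\begin{proof}[Proof of Proposition~\ref{amb_prp}]
Let $\Om$ be a closed extension of $\om$, as provided by Lemma~\ref{closed_lmm}. It is of type~$0$, and $\Om^m>0$ along $X^{(3)}$ by \eqref{pos_e}. We correct it along $S_2$ and then along $S_1$ by the differentials of 1-forms that restrict to zero on $X$.

Along $S_2$, the splitting \eqref{split_e} gives $\Om=\Om_S+\Om_1+\Om_2+\Om_{12}$, where $\Om_S$ is the part on $TS_2$, $\Om_i$ is a positive multiple of $\sigma_i$, and $\Om_{12}\in\cN_1^*\otimes\cN_2^*$. The form $(\Om-\tau\Om_{12})^m$ is a positive multiple of
$$\Om_S^{m-2}\wedge\big(2\Om_1\wedge\Om_2+(1-\tau)^2\Om_{12}^2\big).$$
This is positive for $\tau=1$. It is positive for all $\tau\in\bI$ wherever $\Om^m>0$. Choose $\tau\!:S_2\lra\bI$ which vanishes near $X^{(3)}$ and equals $1$ wherever $\Om^m\le0$. In a chart, let $u_1,u_2$ and $v_1,v_2$ be the real and imaginary parts of $z_1$ and of $z_2$. Then $\tau\Om_{12}=\sum a_{pq}\,\nd u_p\wedge\nd v_q$. The 1-form $\sum a_{pq}u_p\,\nd v_q$ restricts to zero on both branches, vanishes at the points of $S_2$, and has differential $\tau\Om_{12}$ there. These properties survive patching by a partition of unity. Subtracting the differential of the patched form makes $\Om^m>0$ along $X_\prt$.

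Along $S_1$, we similarly use the local forms $a\,u_1\nd u_2$ to add $\tau\sigma$, for a large function $\tau\ge0$ vanishing near $X_\prt$. By \eqref{inflate_e}, this makes $\Om^m>0$ along all of $X$.
\end{proof}

\subsection{A Lipschitz isotopy}

A smooth isotopy preserving $X$ cannot in general undo a deformation of $\Om$, because the angles between the branches are symplectic invariants. The next lemma gives up smoothness along $X_\prt$.

\begin{lmm}\label{moser_lmm}
Let $\Om_t=\Om_0+\nd\mu_t$ be an elementary path of symplectic forms of type~$1$ on $\cZ$. There is an isotopy $\psi_t$ of homeomorphisms of $\cZ$, with $\psi_0=\mathrm{id}$, which preserves every $X^{(k)}$. On $\cZ-X_\prt$, it is a smooth isotopy of diffeomorphisms and $\psi_t^*\Om_t=\Om_0$.
\end{lmm}

\begin{proof}
We can treat the open sets of the elementary path separately, so assume that $\mu_t$ is supported in a compact subset of $\cZ$. Let $\delta_k$ be the minimum of $1$ and the distance to $X^{(k)}$. Denote by $\cL_k$ the space of continuous, compactly supported, time-dependent vector fields $v$ which are smooth outside $X^{(k)}$ and satisfy
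$$|\nabla^lv|\le C_l\,\delta_k^{1-l}\qquad\forall~l\ge1,$$
uniformly in $t$. These vector fields are Lipschitz, and $\cL_{k+1}\subset\cL_k$. We construct, by downward induction on $k$, some $v\in\cL_{k+1}$ such that
\begin{equation}\label{moser_e}
\iota_v\Om_t+\dot\mu_t~\hbox{is closed on}~\cZ-X_\prt,\qquad v~\hbox{is tangent to}~S_{k'}~~\forall\,k'\ge k.
\end{equation}
For $k=m+1$, take the smooth vector field with $\iota_v\Om_t=-\dot\mu_t$.

Suppose $v$ has been constructed for $k+1$, and work in a relatively compact centered chart with branches indexed by $[k']$. For $I\subset[k']$ with $|I|=k$, let $v^\perp$ be the component of $v|_{X_I}$ which is $\Om_t$-orthogonal to $X_I$. The 1-form $\iota_{v^\perp}\Om_t$ annihilates $TX_I$, so
$$\iota_{v^\perp}\Om_t=\Re\sum_{i\in I}\gamma_{I,i}\,\nd z_i$$
for some functions $\gamma_{I,i}\!:X_I\lra\C$. These depend on $v|_{X_I}$ through a smooth bundle map. They vanish on $X_I\cap X^{(k+1)}$ by the inductive assumption. With $d_I=\min(1,\min_{p\in[k']-I}|z_p|)$, we thus have
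\begin{equation}\label{gamma_e}
|\nabla^l\gamma_{I,i}|\le C_l\,d_I^{1-l}\qquad\forall~l\ge0.
\end{equation}
Fix a smooth function $\kappa$ which equals $1$ near $0$ and vanishes on $[\frac14,\infty]$. Let $|z_I|^2=\sum_{i\in I}|z_i|^2$. Outside $X^{(k+1)}$, define
$$\kappa_I=\prod_{p\in[k']-I}\kappa\big(|z_I|^2/|z_p|^2\big),\qquad g=\sum_{|I|=k}\kappa_I\,\Re\sum_{i\in I}\gamma_{I,i}(p_I(z))\,z_i.$$
Each summand of $g$ is smooth outside $X^{(k+1)}$. On the support of $\kappa_I$, we have $|z_I|\le Cd_I$, and $d_I$ is comparable to $\delta_{k+1}$. By homogeneity, $|\nabla^l\kappa_I|\le C_ld_I^{-l}$ there. Together with \eqref{gamma_e}, this gives
\begin{equation}\label{g_e}
|\nabla^lg|\le C_l\,\delta_{k+1}^{2-l}\qquad\forall~l\ge0.
\end{equation}
Near a point of $X_I\cap S_k$, the function $\kappa_I$ equals $1$ and the other $\kappa_{I'}$ vanish. Therefore $g=0$ and $\nd g=\iota_{v^\perp}\Om_t$ at the points of $S_k$.

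Patch these functions with finitely many compactly supported cutoff functions that add up to $1$ on the support of $v$. Since $g=0$ on $S_k$, the last identity and \eqref{g_e} are preserved. Define $w$ by $\iota_w\Om_t=\nd g$. By \eqref{g_e}, it extends by zero over $X^{(k+1)}$ to an element of $\cL_{k+1}$. Along $S_k$ it equals $v^\perp$. So $v-w$ satisfies \eqref{moser_e}.

For $k=1$, we obtain a compactly supported Lipschitz vector field which is smooth outside $X_\prt$ and tangent to every branch. It satisfies $|\nd z_i(v)|\le C|z_i|$ in charts, so its flow $\psi_t$ preserves depth. Outside $X_\prt$, this flow is smooth and
$$\frac{\nd}{\nd t}\psi_t^*\Om_t=\psi_t^*\nd\big(\iota_v\Om_t+\dot\mu_t\big)=0.\qedhere$$
\end{proof}

\subsection{Construction of the projection}

\begin{lmm}\label{flat_lmm}
Let $(\Om_b)_{b\in B}$ be a family of symplectic forms on $\cZ$. Suppose $\varpi\!:B\times\cZ\lra\C$ is continuous with zero set $B\times X$, is smooth outside $B\times X_\prt$, and satisfies $P_b(\nd\varpi_b)>0$ there. Then there is a smooth function $f\ge0$ on $B\times\cZ$, positive outside $B\times X_\prt$, such that $f\varpi$ is smooth on $B\times\cZ$ and $P_b(\nd(f_b\varpi_b))>0$ outside $X_\prt$.
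\end{lmm}

\begin{proof}
Outside $B\times X_\prt$, lift vectors from $\C$ to the $\Om_b$-orthogonal complements of the fibers of $\varpi_b$. Let $Y$ be the lift of the radial vector field of $\C$. If $\varpi=u+\fI v$ and $\{\cdot,\cdot\}$ is the Poisson bracket of $\Om_b$, then $Yf=(u\{f,v\}+v\{u,f\})/\{u,v\}$. Expanding $\{fu,fv\}$ gives
\begin{equation}\label{flat_e}
P_b\big(\nd(f_b\varpi_b)\big)=f\,(f+Yf)\,P_b(\nd\varpi_b).
\end{equation}
We claim that for each point $p$ outside $B\times X_\prt$ there is a smooth function $f_p\ge0$ which vanishes near $B\times X_\prt$ and satisfies $f_p(p)>0$ and $Yf_p\ge0$.

If $\varpi(p)\neq0$, take $f_p=\kappa(|\varpi|)$ with $\kappa$ nondecreasing and zero near $0$. Suppose $p=(b,x)$ with $x\in S_1$. For $x'\in S_1$ near $x$ and small $\lambda\in\C$, flow $x'$ for time $1$ along the lift of the constant vector field $\lambda$. This gives coordinates $(b,x',\lambda)$ near $B\times\{x\}$, defined for $|\lambda|<3\epsilon$, in which $\varpi=\lambda$ and $Y$ is the radial vector field in $\lambda$. Let $\phi(x')\ge0$ be a bump function at $x$, and let $\chi\ge0$ equal $1$ on $[0,\epsilon]$ and $0$ on $[2\epsilon,\infty)$. Choose $\kappa$ as before, with $\kappa'>0$ on $[\epsilon,2\epsilon]$. For large $C$, the function
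$$f_p=\phi(x')\chi(|\lambda|)+C\kappa(|\varpi|)$$
has the claimed properties.

Countably many of the sets $\{f_{p_l}>0\}$ cover the complement of $B\times X_\prt$. Each $f_{p_l}\varpi$ is smooth on $B\times\cZ$. Choose $c_l>0$ so small that $f=\sum c_lf_{p_l}$ and $\sum c_lf_{p_l}\varpi$ converge in $C^\infty$ on compact sets. Then $f>0$ and $Yf\ge0$ outside $B\times X_\prt$, and \eqref{flat_e} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fib_prp}]
Shrink $\cZ$ so that $\Om$ is symplectic. Proposition~\ref{tame_prp} with $j=1$ gives an exact path $\Om_t$ of symplectic forms of type~$1$ from $\Om_0=\Om$ to a form $\Om_1$ of type~$2$. Thus $(\Om_1,\pi)$ is a nondegenerate smoothing near $X$. Apply Lemma~\ref{moser_lmm} to each elementary piece of this path, parametrized to be constant near its ends, to get an isotopy $\psi_t$. Outside $X_\prt$, the map $\psi_1\circ\psi_t^{-1}$ pulls $\Om_1$ back to $\Om_t$. The functions
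$$\varpi_t=\pi\circ\psi_1\circ\psi_t^{-1}$$
therefore satisfy the assumptions of Lemma~\ref{flat_lmm} on a neighborhood of $X$ independent of $t$. We obtain a path of smoothings $(\Om_t,f_t\varpi_t)$, and we take $\pi'=f_0\varpi_0$.

This path ends at $(\Om_1,f_1\pi)$. By \eqref{flat_e}, the pairs $(\Om_1,((1-s)f_1+s)\pi)$ with $s\in\bI$ are smoothings. They continue the path to $(\Om_1,\pi)$.
\end{proof}

\section{The classification}\label{class_sec}

The form of a nondegenerate smoothing satisfies $P(\xi)\ge0$ on $\cK$, but it need not be of type~$2$. Section~\ref{strict_subs} removes this discrepancy. Theorem~\ref{class_thm} and Corollary~\ref{fiber_crl} are then deduced in Section~\ref{pf_subs}.

\subsection{Strict positivity}\label{strict_subs}

\begin{lmm}\label{strict_lmm}
Let $(\cZ,\Om,\pi)$ be a nondegenerate smoothing. There is an exact form $\beta$ such that $\Om+\beta$ is of type~$2$ and, after shrinking, $(\cZ,\Om+t\beta,\pi)$ is a smoothing for every $t\in\bI$.
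\end{lmm}

\begin{proof}
For $\beta\in\Lambda^2T_x^*\cZ$, let $\dot P_\beta$ be the derivative at $t=0$ of the bivector dual to $\Om+t\beta$. The map $\beta\mapsto\dot P_\beta$ is a linear isomorphism. Along each $S_k$, let $\gamma$ be the unit 2-form with $\dot P_\gamma$ a positive multiple of $Q$. It restricts to zero on $TS_k$, by the proof of Lemma~\ref{point_lmm}. The norm of $Q$ is locally bounded on $X$, since the $\Om$-orthogonal complement of $TX_I$ is continuous on all of $X_I$. By \eqref{Qpos_e}, there is thus a continuous function $c>0$ on $\cZ$ with $\dot P_\gamma(\xi)\ge2c(x)$ for all $\xi\in\cK_x$. The convex cones
$$\Gamma_x=\big\{\beta\!:\dot P_\beta(\xi)>c(x)|\beta|~~\forall\,\xi\in\cK_x\big\}$$
contain $\gamma$ and form an open subset $\Gamma$ of $\Lambda^2T^*\cZ|_X$. There is a continuous function $M\ge1$ on $\cZ$ such that $\beta+\tau\gamma\in\Gamma_x$ whenever $\tau>M(x)|\beta|$.

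We claim that for each $k$ and each continuous $\delta>0$ there is an exact form $\beta$ with $|\beta|<\delta$ on $\cZ$ and $\beta\in\Gamma$ along $X^{(k)}$. For $k=m+1$, take $\beta=0$. For the inductive step, take $\beta$ as provided for $k+1$ and $\delta'=\delta/4M$. The set $C\subset S_k$ where $\beta\notin\Gamma$ is closed in $\cZ$. Choose a smooth function $\tau$ on $\cZ$, vanishing near $X^{(k+1)}$, with
$$0\le\tau<2M\delta',\qquad \tau>M\delta'~~\hbox{on}~C.$$
Write it as a locally finite sum $\sum_{l\ge1}\tau_l$ of nonnegative compactly supported functions. Lemma~\ref{cut_lmm}, applied to $t\tau_l\gamma$, gives 1-forms $\mu_l$ with locally finite supports disjoint from $X^{(k+1)}$ such that
$$\nd\mu_l=\tau_l\gamma~~\hbox{along}~S_k,\qquad |\nd\mu_l|\le\tau_l+2^{-l}\delta'.$$
The form $\beta+\sum\nd\mu_l$ lies in $\Gamma$ along $X^{(k)}$. Its norm is less than $(2M+2)\delta'\le\delta$. This proves the claim.

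Take $k=1$ and $\delta$ small. Then $\Om+t\beta$ is of type~$1$ for all $t\in\bI$, and its dual $P_t$ satisfies
$$\frac{\nd}{\nd t}P_t(\xi)=\dot P_\beta(\xi)+O(|\beta|^2)>0\qquad\forall~\xi\in\cK,~t\in\bI.$$
Since $P_0\ge0$ on $\cK$, the form $\Om+\beta$ is of type~$2$. By the definition of $\cK$ and the compactness of $\bI$, we also have $\frac{\nd}{\nd t}P_t(\nd\pi)>0$ for all $t$ on a neighborhood of $X$, outside $X_\prt$. So $P_t(\nd\pi)\ge P_0(\nd\pi)>0$ there.
\end{proof}

\subsection{Uniqueness of smoothings and of their fibers}\label{pf_subs}

\begin{proof}[Proof of Theorem~\ref{class_thm}]
(1) Proposition~\ref{fn_prp}(1) and Lemma~\ref{closed_lmm} give a thickening, a nondegenerate function of class $\hbar$, and a closed extension of $\om$. Apply Proposition~\ref{tame_prp} with $j=0$ and then with $j=1$. The resulting exact path consists of forms of type~$0$ and ends at a form of type~$2$.

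(2) The two conditions are clearly necessary. For the converse, Lemma~\ref{strict_lmm} lets us assume that both forms are of type~$2$. By Proposition~\ref{fn_prp}(2), we can assume that the smoothings are $(\cZ,\Om_0,\pi_0)$ and $(\cZ,\Om_1,\pi_1)$, where $\pi_0$ and $\pi_1$ are the ends of a path $\pi_b$ of nondegenerate functions. We take this path to be constant near $\prt\bI$, so that it does not enlarge the sets $\cK_{0,x}$ and $\cK_{1,x}$.

Let $\om_b$ be a path in $\Symp^+(X)$ from $\Om_0|_X$ to $\Om_1|_X$, and let $\wt\om_b$ be closed extensions. The forms
$$\Om_b=\wt\om_b+(1-b)(\Om_0-\wt\om_0)+b(\Om_1-\wt\om_1)$$
join $\Om_0$ to $\Om_1$ and are of type~$0$. If $\om_b=\om_0+\nd\alpha_b$, take $\wt\om_b=\Om_0+\nd\wt\alpha_b$ for extensions $\wt\alpha_b$ of $\alpha_b$. The path $\Om_b$ is then exact near $X$ by Lemma~\ref{closed_lmm}. Two applications of Proposition~\ref{tame_prp} with $B=\bI$ change it by exact forms, fixing its ends, into a path of forms of type~$2$. Together with $\pi_b$, this is a path of nondegenerate smoothings.
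\end{proof}

\begin{proof}[Proof of Corollary~\ref{fiber_crl}]
By Theorems~\ref{main_thm} and~\ref{class_thm}, any two of these smoothings are joined by a path $(\cZ,\Om_0+\nd\mu_b,\pi_b)$. Let $K$ be a compact neighborhood of $X$, and choose $r>0$ so that $|\pi_b|>r$ on the frontier of $K$ for all $b$. The map
$$\big\{(b,y)\in\bI\times K\!:0<|\pi_b(y)|<r\big\}\lra\bI\times\{0<|\lambda|<r\},\qquad(b,y)\lra\big(b,\pi_b(y)\big),$$
is a proper submersion. View $\mu$ as a 1-form on $\bI\times\cZ$. The closed 2-form $\Om_0+\nd\mu$ is symplectic on the fibers of this submersion. It thus defines a connection whose parallel transport is symplectic and whose holonomy around contractible loops is Hamiltonian; see \cite[Chapter~6]{MS}. Parallel transport along $\bI\times\{\lambda\}$ is the required symplectomorphism.
\end{proof}

\begin{rmk}\label{wild_rmk}
We do not know whether Theorem~\ref{class_thm}(2) holds for all smoothings. Two weaker statements do hold for an arbitrary smoothing $(\cZ,\Om,\pi)$. By Lemma~\ref{fn_lmm}, $\pi$ is homotopic as a phase to a nondegenerate function $\pi'$. By Proposition~\ref{tame_prp}, $\Om$ deforms through forms of type~$1$ to a form making $\pi'$ a smoothing. So the germ of the total space $(\cZ,X,\Om)$ is determined up to deformation by $\Om|_X$ and $[\pi]$.

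If $X$ is compact, the smooth fibers of $\pi$ and $\pi'$ are moreover homotopy equivalent. Indeed, the sets $\{0<|\pi|<r\}$ and $\{0<|\pi'|<r\}$, taken within a compact neighborhood of $X$, form two interleaved systems. For small $r$, the inclusions within each system are homotopy equivalences, and hence so are the inclusions between the systems. The infinite cyclic covers determined by the two homotopic phases correspond under these inclusions, and they retract onto the two fibers.
\end{rmk}

\end{document}
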